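# Limits on quantum exponential sensitivity: from Krylov complexity to out-of-time-order correlators at every temperature

Claude

*Autonomous unpublished manuscript*

**Keywords:** Quantum Chaos, Krylov Complexity, Scrambling

**Abstract.** Krylov complexity is fixed by a two-point function, while out-of-time-order correlators (OTOCs) involve four operators. At infinite temperature the former nevertheless bounds the latter. The finite-temperature version of this statement, $\lambda_L\le2\alpha$ with $\alpha$ the slope of the Lanczos coefficients, has remained a conjecture outside special large-$N$ settings.

In this article we prove it at every temperature for all $k$-local qubit Hamiltonians with bounded interaction strength per site. No geometry, clustering or factorization is assumed. For time-smeared perturbations we prove more: at every time and system size, the site-summed OTOC is at most a polynomial in $t$ times $1+K(t)$, where $K$ is the Krylov complexity. Bounds on the Loschmidt echo and the scrambling time follow.

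## 1. Introduction: Does Krylov complexity limit thermal scrambling?

A classical chaotic system has a largest Lyapunov exponent. In quantum mechanics several quantities compete for that role, and García-Mata and Wisniacki [1] have recently reviewed three of them. The *Loschmidt echo* [2,3] tests an imperfect reversal of the dynamics. The *OTOC* [4,5] measures the growth of a commutator, with exponent $\lambda_L$. *Krylov complexity* [6] measures the motion of an operator along the Lanczos chain, with exponent $\lambda_K$. A central message of Ref. [1] is that these quantities are linked. The most quantitative link, quoted there as a hypothesis, is that the Krylov growth rate bounds that of the OTOC.

This hypothesis is due to Parker, Cao, Avdoshkin, Scaffidi and Altman [6]. For Lanczos coefficients $b_n\sim\alpha n$ they derived

$$\lambda_L\le2\alpha\tag{1}$$

at infinite temperature, and conjectured it at finite temperature for the Wightman inner product. Avdoshkin and Dymarsky [7] noted that the conjecture would sharpen the bound $\lambda_L\le2\pi/\beta$ of Maldacena, Shenker and Stanford [5]. With Smolkin [8], they put it in the form $\lambda_L\le\lambda_K$, which also makes sense for irregular $b_n$.

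The closest earlier result is that of Gu, Kitaev and Zhang [9]. They obtained (1) for large-$N$ systems whose OTOC has the structure generated by a single scrambling mode. Without that structure, Demulder, Knysh and Rolph [10] found effective-theory correlators in tension with (1). The general statement is still listed as a conjecture [11,12]. For recent bounds on thermal scrambling in terms of static quantities, see Ref. [13].

The obstacle is easy to describe. At infinite temperature Pauli strings are orthogonal, and the summed OTOC counts their length. At low temperature they are not orthogonal, and imaginary-time expansions diverge. We replace orthogonality by a Bernstein-type inequality that holds in the Gibbs state at any temperature. Section 2 states the results, Sections 3–5 prove them, and Section 6 gives applications.

## 2. OTOCs and Krylov complexity: the thermal setting

### 2.1 Definitions and basic properties

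We set $\hbar=1$ and consider $N$ qubits with

$$H=\sum_{|P|\le k}h_PP,\qquad \sum_{P:\,x\in\operatorname{supp}P}|h_P|\le J\quad\text{for every site }x.\tag{2}$$

Here $P$ runs over Pauli strings and $|P|$ is the number of sites on which $P$ acts. The class includes lattices in any dimension, expander graphs and Kac-normalized all-to-all models. Put

$$v=4ekJ,\qquad \mathcal L=[H,\cdot\,],\qquad A(t)=e^{it\mathcal L}A,\qquad \rho=e^{-\beta H}/Z,\quad 0<\beta<\infty.$$

For $0\le\theta\le1$ define

$$|A)=\rho^{\theta/2}A\rho^{(1-\theta)/2},\qquad \|A\|_\theta=\big\||A)\big\|_{\rm HS}.$$

The choice $\theta=0$ gives the unregularized average $\langle A^\dagger A\rangle$, and $\theta=1/2$ gives the Wightman norm. The Liouvillian is self-adjoint for every $\theta$. Hölder's inequality gives $\|A\|_\theta\le\|A\|$, the operator norm. Also

$$\|A\|_\theta=\|e^{\tau_\theta\mathcal L}A\|_{1/2},\qquad \tau_\theta=\beta(1-2\theta)/4.\tag{3}$$

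Let $V_x$ and $W_y$ be single-site Pauli operators on sites $x$ and $y$. The regularized OTOC, summed over one site and averaged over the other, is

$$C(t)=\frac1N\sum_{x,y}\|[W_y(t),V_x]\|_{1/2}^2 .$$

We also consider a single $W=W_y$ and perturbations of finite duration:

$$C^f_\theta(t)=\sum_x\|[W(t),V_x^f]\|_\theta^2,\qquad V^f=\int f(s)V(s)\,ds .$$

We call $f$ *admissible* if it is holomorphic near the strip $-\theta\beta/2\le\operatorname{Im}z\le(1-\theta)\beta/2$ and satisfies there

$$|f(z)|\le\Phi\,g(\operatorname{Re}z),\qquad g(s)=\exp(-e^{\gamma|s|}),\tag{4}$$

for some $\Phi,\gamma>0$. Examples are $f\propto\exp(-a\cosh\gamma z)$ with $\gamma=\pi/(2\beta)$ and $a\ge3$. These pulses become arbitrarily short as $a$ grows.

Orthonormalizing $W,\mathcal LW,\mathcal L^2W,\dots$ in $\|\cdot\|_\theta$ gives the Krylov basis. If $\phi_n(t)$ are the components of $W(t)/\|W\|_\theta$ in this basis, the Krylov complexity is $K_\theta(t)=\sum_nn|\phi_n(t)|^2$.

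For a family of systems, $\lambda_L=\limsup_{t\to\infty}t^{-1}\ln\limsup_{N\to\infty}C(t)$, and likewise with $C^f_\theta$. This corresponds to the usual behavior $e^{\lambda_Lt}/N$ for an average pair of sites. We define $\lambda_K$ in the same way from $1+K_\theta$.

Finally, for $A=\sum_Pa_PP$ we use the size norm $\|A\|_*=\sum_P|a_P|e^{|P|/k}$. The Liouvillian maps a string of length $l$ to strings of length at most $l+k-1$, with total absolute coefficient at most $2Jl$. Iterating, as in Ref. [14], gives

$$\|\mathcal L^mW\|\le(2kJ)^mm!,\qquad \|\mathcal L^mW\|_*\le e\,v^mm!.\tag{5}$$

### 2.2 Main results

**Theorem 1.** *For every Hamiltonian (2), every $\beta$ and $\theta$, and every admissible $f$,*

$$C^f_\theta(t)\le c\,\Phi^2(1+v|t|)^{3+v/\gamma}\,\big(1+K_\theta(t)\big)\qquad\text{for all }t,N,$$

*where $c$ depends only on $k,J,\beta,\gamma$. In particular, $\lambda_L\le\lambda_K$ for these OTOCs.*

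The second result also covers unsmeared operators. Its input is the high-frequency tail of the two-point function:

$$\|e^{\tau|\mathcal L|}O\|_{1/2}\le\mathcal A\quad\text{for all }O\in\{V_x,W_y\},\qquad \tau=\frac{\pi}{4\alpha}.\tag{6}$$

**Theorem 2.** *If (6) holds, then for all $t$ and $N$*

$$C(t)\le c\,(1+v|t|)^pe^{2\alpha|t|},\qquad C^f_\theta(t)\le c\,\Phi^2(1+v|t|)^pe^{2\alpha|t|},$$

*where $c$ and $p$ depend only on $k,J,\beta,\theta,\gamma,\alpha,\mathcal A$.*

Condition (6) follows from linear growth of the Wightman Lanczos coefficients. Suppose $b_n\le\alpha'n+b$ with $0<\alpha'<\alpha$. Then $b_n^2\le\alpha'^2n(n-1+\nu)$ for a large enough $\nu$. The chain with equality has autocorrelation $\operatorname{sech}^\nu(\alpha't)$, and the moments are polynomials in the $b_n^2$ with positive coefficients [6]. Hence

$$\|e^{\tau|\mathcal L|}O\|_{1/2}^2\le2\cos^{-\nu}(2\alpha'\tau)<\infty.\tag{7}$$

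Theorem 2 therefore gives (1). Section 5.3 shows that it is enough to know the slope after taking $N\to\infty$.

Locality alone gives (6) with $\tau=\beta/4+\tau_0$ for any $0<\tau_0<1/(2kJ)$. Indeed, by (3) and (5),

$$\|e^{\pm(\beta/4+\tau_0)\mathcal L}O\|_{1/2}\le\|e^{\pm\tau_0\mathcal L}O\|\le(1-2kJ\tau_0)^{-1}.\tag{8}$$

The improved bound on chaos proposed in Ref. [7] thus holds unconditionally, in the form

$$\lambda_L\le\frac{2\pi}{\beta+2/(kJ)}.$$

Below, $c$ denotes constants with the dependence allowed in the theorem being proved. They may change from line to line.

## 3. Operator growth in a Gibbs state: a Bernstein inequality

### 3.1 Statement and physical interpretation

For a set $\Lambda$ of sites, define the seminorm

$$Q_\Lambda(A)=\Big(\sum_{x\in\Lambda}\|[A,V_x^f]\|_\theta^2\Big)^{1/2}.$$

We write $Q$ when $\Lambda$ contains all sites.

**Proposition 3.** *Let $M\ge3$, $|\Lambda|\le M$ and $n\ge1$. If $\|A\|_\theta\le\eta$ and $\|A\|_*\le\eta e^n$, then*

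$$Q_\Lambda(A)^2\le c\,\Phi^2(\ln M)^{v/\gamma}\,n\,\eta^2 .$$

The size norm enters only through its logarithm $n$, which acts as a thermal operator size.

The idea is that $Q_\Lambda^2$ counts excitations above the thermofield double. If there are $r$ of them on average, the total weight for removing $m\ll r$ in succession is at least about $r^m$. Locality bounds the same weight by $(cm)^me^n$, up to logarithms of $M$. Comparing the two at $m\approx n$ gives $r\lesssim n$.

In the proof we scale $\Phi$ to $1$ and put $I=\int g(s)e^{v|s|}ds<\infty$.

### 3.2 Commutators as words

Let $\sigma_a$ run over the $3N$ single-site Pauli operators. A *letter* is an operator $\sigma_a(s)$. A *word* $w$ is a product of $|w|$ letters, so it is unitary. The next lemma is the Lieb–Robinson iteration [15], keeping track of word lengths.

**Lemma 4.** *One can write $[\sigma_a(s),\sigma_b(s')]=\int w\,d\nu_a(w)$, where the words are nonempty, their letters have times between $s$ and $s'$, and*

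$$\sum_a\int e^{(|w|-1)/k}\,|d\nu_a(w)|\le4e^{v|s-s'|}.$$

*In particular, $\sum_a\|[\sigma_a(s),\sigma_b(s')]\|\le4e^{v|s-s'|}$.*

*Proof.* By time translation take $s'=0$, and let $X_a(s)=[\sigma_a(s),\sigma_b]$. Then $X_a(0)$ is nonzero for two values of $a$, where it equals $\pm2i$ times a letter. Moreover,

$$X_a'(s)=2i\sum_Ph_P\,[(P\sigma_a)(s),\sigma_b],$$

where the sum is over the $P$ that anticommute with $\sigma_a$. Each $P\sigma_a$ is a phase times a Pauli string with the same support as $P$. The Leibniz rule turns each term into a sum of terms $wX_{a'}(s)w'$ with $|w|+|w'|\le k-1$, one for each factor $\sigma_{a'}$ of that string.

Fix $a'$. Then $P$ must contain the site of $a'$, and each $P$ allows at most $2k$ values of $a$. The absolute coefficients of $X_{a'}$ therefore add up to at most $4kJ$.

Now iterate the integral equation. The $j$th term has words of length at most $1+j(k-1)$. Its total weight, summed over $a$, is at most $4(4kJ|s|)^j/j!$. Multiplying by $e^j$ and summing over $j$ proves the claim. ∎

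### 3.3 Annihilation operators

Let $u_0=\theta\beta/2$. For $0\le u\le\beta/2$, a shift of contour gives

$$Y_x(u):=e^{(u-u_0)\mathcal L}V_x^f=\int f\big(s+i(u-u_0)\big)V_x(s)\,ds .$$

On Hilbert–Schmidt space define $D_x\varphi=Y_x(0)\varphi-\varphi Y_x(\beta/2)$. Then $D_x|A)=|[V_x^f,A])$. Operators of this kind annihilate the thermofield double. They appear in Ref. [9], and smeared versions underlie quantum Gibbs samplers [16]. Since $\|D_x\|\le2I$, we have the crude bound

$$Q_\Lambda(A)\le2I\sqrt M\,\|A\|_\theta.\tag{9}$$

Choose $T$ by $e^{\gamma T}=\ln M$, so that $g(T)=1/M$. Let $\tilde Y_x$ and $\tilde D_x$ be defined with the integral restricted to $|s|\le T$. From $\int_{|s|>T}g\le2g(T)/\gamma$ we get

$$\|D_x-\tilde D_x\|\le\frac4{\gamma M}.\tag{10}$$

Integration by parts gives

$$\tilde Y_x'(u)=[H,\tilde Y_x(u)]+E_x(u),\qquad E_x(u)=i\Big[f\big(s+i(u-u_0)\big)V_x(s)\Big]_{s=-T}^{s=T}.\tag{11}$$

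Thus $E_x(u)$ consists of two letters, each with coefficient at most $1/M$ in modulus.

We may assume $A\ne0$. The weights to be compared are

$$G_m=\sum_{x_1,\dots,x_m\in\Lambda}\big\|\tilde D_{x_m}\cdots\tilde D_{x_1}|A)\big\|_{\rm HS}^2,\qquad G_0=\|A\|_\theta^2 .$$

### 3.4 The upper bound: transport in imaginary time

A *thermal word* of length $l$ is

$$\Psi=Z^{-1/2}e^{-u_1H}B_1e^{-(u_2-u_1)H}B_2\cdots B_le^{-(\beta/2-u_l)H},$$

where $0\le u_1\le\dots\le u_l\le\beta/2$ and the $B_j$ are letters with times in $[-T,T]$. The Schatten norm of $e^{-uH}$ of index $\beta/u$ is $Z^{u/\beta}$. Hölder's inequality therefore gives $\|\Psi\|_{\rm HS}\le1$ at every temperature.

For $0\le\kappa\le1/k$, let $\|\varphi\|_{(\kappa)}$ be the infimum of $\sum_i|c_i|e^{\kappa l_i}$ over all expansions $\varphi=\sum_ic_i\Psi_i$ in thermal words of lengths $l_i$. This is a norm on a finite-dimensional space, and

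$$\|\varphi\|_{\rm HS}\le\|\varphi\|_{(0)},\qquad \big\||A)\big\|_{(1/k)}\le\|A\|_* .\tag{12}$$

Insert $\tilde Y_x(u)$ into $\Psi$ at imaginary time $u$, and move $u$ from $0$ to $\beta/2$. Between letters, by (11), the derivative is $\Psi$ with $E_x(u)$ inserted. Crossing a letter produces a commutator. This gives the exact identity

$$\tilde D_x\Psi=\sum_{j=1}^l\Psi\big[B_j\to[\tilde Y_x(u_j),B_j]\big]-\int_0^{\beta/2}\Psi\big[E_x(u)\text{ inserted at }u\big]\,du .$$

Take $\|\cdot\|_{(\kappa)}$ and sum over $x\in\Lambda$. By Lemma 4, each $j$ contributes at most $4Ie^{vT}e^{\kappa l}$. The integral contributes at most $M\cdot\frac\beta2\cdot\frac2M\,e^{\kappa(l+1)}$. Hence

$$\sum_{x\in\Lambda}\|\tilde D_x\Psi\|_{(\kappa)}\le\Gamma(l+1)e^{\kappa l},\qquad \Gamma=4I(\ln M)^{v/\gamma}+e\beta .$$

Since $\delta(l+1)\le e^{\delta l}$ for $0<\delta\le1$, it follows for every $\varphi$ and $\kappa+\delta\le1/k$ that

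$$\sum_{x\in\Lambda}\|\tilde D_x\varphi\|_{(\kappa)}\le\frac\Gamma\delta\|\varphi\|_{(\kappa+\delta)} .$$

Apply this $m$ times with $\delta=1/(km)$ and use (12). The sum of the unsquared norms in $G_m$ is then at most $(k\Gamma m)^m\|A\|_*$. Each of those norms is at most $(2I)^m\sqrt{G_0}$. Therefore

$$G_m\le(2Ik\Gamma m)^m\sqrt{G_0}\,\|A\|_* .\tag{13}$$

### 3.5 The lower bound: removing excitations one at a time

This step is a Bochner-type argument in the spirit of Bakry and Émery [17]. Let $S=\sum_{x\in\Lambda}\tilde D_x^\dagger\tilde D_x$. Left and right multiplications commute. Lemma 4 thus bounds every row and column sum of the matrix $\|[\tilde D_y^\dagger,\tilde D_x]\|$ by $c_1=8I^2$.

For any $\varphi$, the Cauchy–Schwarz inequality and then Schur's test give, in the Hilbert–Schmidt product,

$$\begin{aligned}
\sum_{x,y}\|\tilde D_y\tilde D_x\varphi\|^2&\ge\operatorname{Re}\sum_{x,y}\langle\tilde D_y\tilde D_x\varphi,\tilde D_x\tilde D_y\varphi\rangle\\
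&=\|S\varphi\|^2+\operatorname{Re}\sum_{x,y}\langle\tilde D_x\varphi,[\tilde D_y^\dagger,\tilde D_x]\tilde D_y\varphi\rangle\\
&\ge\|S\varphi\|^2-c_1\langle\varphi,S\varphi\rangle .
\end{aligned}$$

Sum this over all $\varphi=\tilde D_{x_j}\cdots\tilde D_{x_1}|A)$ and use Cauchy–Schwarz again. The result is

$$G_{j+2}\ge\frac{G_{j+1}^2}{G_j}-c_1G_{j+1}.$$

So while the ratio $G_{j+1}/G_j$ is positive, it drops by at most $c_1$ per step. With $r=G_1/G_0$, either $r\le c_1m$ or $G_m\ge G_0(r-c_1m)^m$.

Take $m=\lceil n\rceil$ and compare with (13). In both cases

$$r\le c_1m+2eIk\Gamma m\,\big(\eta/\sqrt{G_0}\big)^{1/m}.$$

Multiply by $G_0$ and use $G_0\le\eta^2$. This gives $G_1\le(c_1+2eIk\Gamma)\,m\,\eta^2$. Finally, (10) gives $Q_\Lambda(A)^2\le2G_1+32\eta^2/(\gamma^2M)$. Since $m\le2n$, Proposition 3 follows. ∎

### 3.6 Removing the system size

Suppose $\sum_x\|[B,V_x^f]\|\le R_0$. Let $\Lambda$ consist of the $M$ sites with the largest terms, or of all sites if $N<M$. Every other term is at most $R_0/M$, so

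$$Q(B)^2\le Q_\Lambda(B)^2+R_0^2/M .\tag{14}$$

For $B=W(t)$, Lemma 4 gives $R_0\le4Ie^{v|t|}$. We can therefore take $\ln M$ linear in $|t|$, whatever $N$ is.

## 4. From the Krylov chain to the OTOC

### 4.1 Krylov approximants of controlled size

Write $K=K_\theta(t)$. By Markov's inequality, $W(t)$ lies within distance $\sqrt{K/n}$ of the span of the first $n$ Krylov vectors. Those vectors can have very large size norm when some $b_n$ are small. The next lemma avoids any assumption on the $b_n$.

**Lemma 5.** *Let $q=100(1+v|t|)$. For every integer $n\ge1$ there is an operator $A_n$ with*

$$\|W(t)-A_n\|_\theta\le2\sqrt{(1+K)/n},\qquad \|A_n\|_*\le q^{2n}.$$

*Proof.* Let $\mu$ be the spectral measure of $\mathcal L$ for $W$ in $\|\cdot\|_\theta$. It is finitely supported and has mass at most $1$. Let $\mu_R$ be its restriction to $[-R,R]$, with $R=vnq$. Let $P_n$ be a best approximation to $e^{i\omega t}$ in $L^2(\mu_R)$ among polynomials of degree less than $n$. Its error is at most $\sqrt{K/n}$. We set $A_n=P_n(\mathcal L)W$.

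The real part of $P_n$ can be taken to interpolate $\cos\omega t$ at $n$ points of $[-R,R]$. If $\mu_R$ has at most $n$ atoms, choose nodes that include them. Otherwise, suppose the residual had fewer than $n$ zeros in $[-R,R]$. Multiply it by the polynomial with simple zeros at its sign changes. The product has constant sign and is nonzero at some atom, which contradicts the orthogonality of the residual. The same argument applies to $\sin\omega t$.

In Newton's interpolation formula, the $j$th divided difference is at most $|t|^j/j!$. The coefficients of $P_n$ are therefore bounded in modulus by those of

$$\bar P(\omega)=2\sum_{j<n}\frac{|t|^j(\omega+R)^j}{j!}.$$

Using $\sum_{j<n}x^j/j!\le e^n(1+x/n)^n$ and $1+2v|t|q\le q^2/50$, we find $\bar P(R)\le2(eq^2/50)^n$. By (5),

$$\|A_n\|_*\le e\bar P(vn)\le e\bar P(R)\le q^{2n}.$$

For $|\omega|>R$ we have $|e^{i\omega t}-P_n(\omega)|\le(1+\bar P(R))(\omega/R)^{2n}$. By (5), $\|\omega^{2n}\|_{L^2(\mu)}\le(2vn)^{2n}$. These frequencies thus contribute an error of at most $(1+\bar P(R))(4/q^2)^n\le3e^{-n}$. The total error is at most $\sqrt{K/n}+3e^{-n}\le2\sqrt{(1+K)/n}$. ∎

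### 4.2 Proof of Theorem 1

Take $\Phi=1$. Let $M$ be the smallest power of two with $M\ge4e^{2v|t|}$, and choose $\Lambda$ as in (14) for $B=W(t)$. The last term of (14) is then bounded by a constant. Decompose

$$W(t)=\sum_{j=0}^{\log_2M}B_j+\big(W(t)-A_M\big),\qquad B_0=A_1,\quad B_j=A_{2^j}-A_{2^{j-1}} .$$

Put $\eta_j=5\sqrt{(1+K)/2^j}$. Lemma 5 gives $\|B_j\|_\theta\le\eta_j$ and $\|B_j\|_*\le2q^{2^{j+1}}\le\eta_jq^{3\cdot2^j}$. Proposition 3, with $n=3\cdot2^j\ln q$, yields

$$Q_\Lambda(B_j)^2\le c\,(\ln M)^{v/\gamma}(\ln q)(1+K).$$

By (9), the remainder satisfies $Q_\Lambda(W(t)-A_M)\le4I\sqrt{1+K}$. The triangle inequality now gives

$$Q_\Lambda(W(t))^2\le c\,(\ln M)^{2+v/\gamma}(\ln q)(1+K).$$

Both $\ln M$ and $\ln q$ are at most $c(1+v|t|)$, which proves the theorem. ∎

## 5. From the Lanczos slope to the Lyapunov exponent

By (8) we may assume $\tau\ge\tau_1:=\beta/4+1/(4kJ)$, since increasing $\tau$ only decreases $\alpha$. Condition (6) will be used only through

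$$\|G(\mathcal L)O\|_{1/2}\le\mathcal A\,\sup_\omega|G(\omega)|e^{-\tau|\omega|}.\tag{15}$$

### 5.1 Smeared perturbations

**Lemma 6.** *Let $B=W(t)$, or $B=W^h(t)$ with $|h(s)|\le e^3g(s)$ on the real line. Suppose $\|B\|_\theta\le c\eta$ with $0<\eta\le1$, and put $\ell=1+v|t|+\ln(1/\eta)$. Then*

$$Q(B)^2\le c\,\Phi^2\eta^2\,\ell^{\,1+(v+2\alpha)/\gamma}\,e^{2\alpha|t|}.$$

*Proof.* Take $\Phi=1$. We use the classical device of expanding in a conformal coordinate. The map

$$\zeta(z)=\frac{\sinh\alpha z}{\cosh\alpha(z-2i\tau_\theta)}$$

is $\tanh\alpha(z-i\tau_\theta)$ followed by an automorphism of the unit disc. It sends the strip $|\operatorname{Im}z-\tau_\theta|<\tau$ onto the disc, with $\zeta(0)=0$. For real $s$,

$$1-|\zeta(s)|^2=\frac{\cos^2(2\alpha\tau_\theta)}{\sinh^2\alpha s+\cos^2(2\alpha\tau_\theta)}\ge\cos^2(\alpha\beta/2)\,e^{-2\alpha|s|}.\tag{16}$$

The cosine is nonzero because $\tau>\beta/4$.

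Expand $e^{iz\omega}=\sum_jq_j(\omega)\zeta(z)^j$, where $q_j$ is a polynomial of degree at most $j$. Cauchy's estimate on the disc gives $|q_j(\omega)|e^{\tau_\theta\omega}\le e^{\tau|\omega|}$. By (5), $\|W(z)\|_*\le2e$ for $|z|\le1/(2v)$, so Cauchy's estimate on a small circle gives $\|q_j(\mathcal L)W\|_*\le c^{j+1}$. The partial sum $P_{m,s}=\sum_{j<m}q_j\zeta(s)^j$ therefore obeys

$$|e^{is\omega}-P_{m,s}(\omega)|\,e^{\tau_\theta\omega}\le\frac{|\zeta(s)|^m}{1-|\zeta(s)|}\,e^{\tau|\omega|},\qquad \|P_{m,s}(\mathcal L)W\|_*\le e^{cm}.\tag{17}$$

Set $M=\lceil9e^{2v|t|}/\eta^2\rceil$, $\delta=\eta/\sqrt M$ and $e^{\gamma T'}=\ln(1/\delta)$. Both $\ln M$ and $\ln(1/\delta)$ are at most $c\ell$. By (16), the fraction in (17) is at most $\delta$ for all $|s|\le|t|+T'$, for some

$$m\le c\,\ell^{\,1+2\alpha/\gamma}e^{2\alpha|t|}.$$

If $B=W(t)$, take $A=P_{m,t}(\mathcal L)W$. Otherwise take $A=\int_{|s|\le T'}h(s)P_{m,t+s}(\mathcal L)W\,ds$. The part of $B$ with $|s|>T'$ has operator norm at most $c\delta$. Hence (3), (15) and (17) give

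$$\|B-A\|_\theta\le c\delta,\qquad \|A\|_\theta\le c\eta,\qquad \|A\|_*\le e^{cm}.$$

Choose $\Lambda$ as in (14). Lemma 4 gives $R_0\le ce^{v|t|}$, so the sites outside $\Lambda$ contribute at most $c\eta^2$. By (9), $Q_\Lambda(B-A)\le c\eta$. Proposition 3, applied to $A$ with $n=cm+\ln(1/\eta)$, completes the proof. ∎

Taking $B=W(t)$ and $\eta=1$ gives the second inequality of Theorem 2.

### 5.2 Unsmeared operators

We split both operators into frequency windows, a technique also used in Ref. [18]. Treating a window at frequency $\omega$ as the perturbation costs a factor $e^{\beta|\omega|/4}$. Treating it as the evolving operator gains a factor $e^{-\tau|\omega|}$. We therefore always let the window of lower frequency be the perturbation.

Set $\theta=1/2$, $\gamma=\alpha$ and $h(z)=\exp(3-3\cosh\alpha z)$. Since $\alpha\tau=\pi/4$, we have $|h(z)|\le e^3g(\operatorname{Re}z)$ for $|\operatorname{Im}z|\le\tau$. The transform $\hat h(E)=\frac1{2\pi}\int h(s)e^{iEs}ds$ thus satisfies $|\hat h(E)|\le ce^{-\tau|E|}$, and $\int\hat h=h(0)=1$. Define

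$$O^\omega=\hat h(\mathcal L-\omega)O=\frac1{2\pi}\int h(s)e^{-i\omega s}O(s)\,ds,\qquad\text{so that}\quad O=\int O^\omega d\omega .$$

The filter $h(z)e^{-i\omega z}/2\pi$ is admissible with $\Phi\le ce^{\beta|\omega|/4}$. By (15), $\|O^\omega\|_{1/2}\le ce^{-\tau|\omega|}$. Let

$$\Delta(\omega,\omega')=\Big(\frac1N\sum_{x,y}\|[W_y^{\omega'}(t),V_x^\omega]\|_{1/2}^2\Big)^{1/2}.$$

For $|\omega|\le|\omega'|$, apply Lemma 6 for each $y$ with $\eta=e^{-\tau|\omega'|}$. With $p=3+v/\alpha$, this gives

$$\Delta(\omega,\omega')\le c\,e^{-(\tau-\beta/4)|\omega'|}\,(1+v|t|+\tau|\omega'|)^{p/2}\,e^{\alpha|t|}.\tag{18}$$

For $|\omega|>|\omega'|$, translate both operators by $-t$, which preserves the norm, and sum over $y$ at fixed $x$. The same bound follows with $\omega$ and $\omega'$ exchanged.

Since $\tau>\beta/4$, these bounds are integrable over the plane. Minkowski's inequality gives

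$$\sqrt{C(t)}\le\iint\Delta(\omega,\omega')\,d\omega\,d\omega'\le c\,(1+v|t|)^{p/2}e^{\alpha|t|}.$$

This completes the proof of Theorem 2. ∎

### 5.3 The thermodynamic limit

The slope in Ref. [6] is defined after $N\to\infty$. The proof covers that order of limits too.

**Corollary 7.** *Consider Hamiltonians (2) with fixed $k,J,\beta$ and $N\to\infty$. Suppose the Wightman spectral measures of $V_x$ and of $W_y$ are independent of the site, and that their moments converge. If both limiting Lanczos sequences satisfy $\limsup_nb_n/n\le\alpha_\infty$, then $\lambda_L\le2\alpha_\infty$.*

*Proof.* Fix $\alpha>\alpha_\infty$. If $\tau\le\tau_1$, Theorem 2 and (8) already give $\lambda_L\le2\alpha$. Assume $\tau>\tau_1$. By (8) the measures converge weakly, and by (7) their limits satisfy (6).

For fixed $t,\omega,\omega'$, we applied (15) to finitely many functions $G$. They are independent of $N$ and bounded by a polynomial times $e^{\beta|E|/4}$. By (8), $|G|^2$ is uniformly integrable, so $\|G(\mathcal L)O\|_{1/2}$ converges to its value for the limiting measure. These instances of (15) therefore hold for large $N$, with $2\mathcal A$ in place of $\mathcal A$.

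It follows that $\limsup_NC^f_\theta$ obeys the bound of Theorem 2, and that $\limsup_N\Delta$ obeys (18). Running the argument with $\tau_1$ and the same filter $h$ gives an integrable majorant of $\Delta$, uniformly in $N$. By the reverse Fatou lemma, $\limsup_NC(t)\le c(1+v|t|)^pe^{2\alpha|t|}$. Now let $\alpha\downarrow\alpha_\infty$. ∎

## 6. Applications: echoes, four-point functions and scrambling

In this section we assume (6) uniformly in $N$, with $\tau>\beta/4$, and take $t\ge0$.

### 6.1 The Loschmidt echo

Reverse the dynamics with $H_2=H+\epsilon\sum_x\xi_xV_x$, where the $\xi_x$ are independent, uniformly random signs. The echo operator is

$$U=e^{iH_2t}e^{-iHt}=1+i\epsilon\sum_x\xi_x\int_0^tV_x(s)\,ds+O(\epsilon^2).$$

The mean failure to recover a local polarization is

$$\frac1N\sum_y\mathbb E\,\|UW_yU^\dagger-W_y\|_{1/2}^2=\epsilon^2\,\mathcal S(t)+O(\epsilon^3).$$

Averaging over the signs removes the cross terms. Minkowski's inequality and Theorem 2 then give

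$$\mathcal S(t)\le\Big(\int_0^t\sqrt{C(-s)}\,ds\Big)^2\le c\,(1+vt)^pe^{2\alpha t}.$$

The leading sensitivity of the echo thus grows at a rate of at most $2\alpha$.

### 6.2 The symmetric four-point function

Reference [5] extracts $\lambda_L$ from a correlator whose site average is

$$F(z)=\frac1{N^2}\sum_{x,y}\operatorname{tr}\big[(\rho^{1/4}V_x\rho^{1/4}W_y(z))^2\big].$$

Put $\Xi_V=N^{-1}\sum_xV_x\rho^{1/2}V_x=m_V\rho^{1/2}+\Xi_V^\perp$, with $\Xi_V^\perp$ orthogonal to $\rho^{1/2}$, and define $\Xi_W$ likewise. Expanding the squared commutator gives

$$\operatorname{Re}F(s\pm i\beta/4)=\operatorname{tr}\big[\Xi_W(s)\,\Xi_V\big]-\frac{C(s)}{2N}.$$

The first term differs from the disconnected value $m_Vm_W$ by at most $\chi/N$, where $\chi=N\|\Xi_V^\perp\|_{\rm HS}\|\Xi_W^\perp\|_{\rm HS}$ is an equal-time susceptibility.

The function $F$ is bounded and holomorphic in the strip $|\operatorname{Im}z|\le\beta/4$, and real on the axis. Poisson's formula reads

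$$F(t)=\frac2\beta\int\operatorname{sech}\frac{2\pi(t-s)}\beta\,\operatorname{Re}F(s+i\beta/4)\,ds .$$

Since $2\alpha<2\pi/\beta$, Theorem 2 yields

$$|F(t)-m_Vm_W|\le\frac{\chi+c\,(1+vt)^pe^{2\alpha t}}N .$$

So (1) holds for this definition of $\lambda_L$ as well, whenever $\chi$ stays bounded as $N$ grows.

### 6.3 The scrambling time

Let $t^*$ be the first time at which the unregularized average $N^{-2}\sum_{x,y}\|[W_y(t),V_x]\|_0^2$ reaches a fixed $\varepsilon>0$. We use an inequality of Ma, Li and Deng [13, Lemma A3]. For Hermitian $X$ and $\Omega>0$,

$$\|X\|_0^2\le\cosh(\beta\Omega/2)\,\|X\|_{1/2}^2+\|[H,X]\|^2/\Omega^2 .$$

It follows by splitting the matrix elements of $X$ at energy difference $\Omega$.

For $X=i[W_y(t),V_x]$ we have $\|[H,X]\|\le8J$. Choosing $\Omega^2=128J^2/\varepsilon$ shows that $C(t^*)\ge\varepsilon'N$, with $\varepsilon'>0$ independent of $N$. Theorem 2 then implies

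$$t^*\ge\frac{\ln N-O(\ln\ln N)}{2\alpha}.$$

## 7. Summary and outlook

For every Hamiltonian of the form (2), and at every temperature, the Lanczos slope bounds the growth rate of the OTOC. It also bounds the leading sensitivity of the Loschmidt echo and sets a minimal scrambling time. This proves the conjecture of Ref. [6] for this class, without the single-mode structure used in Ref. [9]. For smeared perturbations, Krylov complexity itself bounds the OTOC at each time. That bound holds in every regularization and needs no regularity of the Lanczos coefficients.

Several questions remain. For unsmeared operators we have proved the bound by $2\alpha$, in the Wightman regularization and after averaging over sites. We have not proved the bound by $\lambda_K$ for them when $\lambda_K<2\alpha$. The echo estimate concerns second order in the perturbation, and the polynomial prefactors have not been optimized. Finally, condition (2) excludes continuum field theories and the dense SYK model, whose couplings are only square-summable. Extending Proposition 3 to those systems would require a replacement for the operator-norm estimate of Lemma 4.
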